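\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, theorem, enumerate}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cF{{\mathcal F}}
\newcommand\cI{{\mathcal I}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}
\newcommand\gbin[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand\qkne[2]{qK_{#1:#2}}
\DeclareMathOperator{\out}{out}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{corollary}[theorem]{Corollary.}
}
\newcommand\lref[1]{Lemma~\ref{lem:#1}}
\newcommand\tref[1]{Theorem~\ref{thm:#1}}
\newcommand\sref[1]{Section~\ref{sec:#1}}
\def\proof{\noindent{{\sl Proof. }}}
\def\qed{\nobreak\ \hfill$\square$\medbreak}

\title{Colouring Subspaces of Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

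\begin{document}
\maketitle

\begin{abstract}
The $q$-Kneser graph $\qkne vk$ is the disjointness graph of the $k$-dimensional subspaces of
$GF(q)^v$.  We determine its chromatic number for all values of the parameters: it is
$q^k+q^{k-1}$ if $v=2k$ and $(q^{v-k+1}-1)/(q-1)$ if $v>2k$.  This confirms a conjecture of
Chowdhury, Godsil and Royle, which was open for $v=2k$ with $q\le4$ and for $v=2k+1$ with $q=2$.
We also describe the optimal colourings of all but two of these graphs, and prove the
Hilton--Milner bound for subspaces when $v=2k$.
\end{abstract}

\section{Introduction}

Let $V$ be a $v$-dimensional vector space over $GF(q)$.  We call its $k$-dimensional subspaces
\textsl{$k$-spaces}, and say that two subspaces are \textsl{disjoint} if they have only the zero
vector in common.  The \textsl{$q$-Kneser graph} $\qkne vk$ is the graph on the $k$-spaces in
which disjoint spaces are adjacent.  To avoid trivial cases we assume $v\ge2k\ge4$.  We write
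$[n]=(q^n-1)/(q-1)$, and $\gbin vk$ for the number of $k$-spaces.

Our main results are that, for every prime power $q$ and every $k$,
\begin{equation}
\label{mid}
\chi(\qkne{2k}k)=q^k+q^{k-1}
\end{equation}
and, when $v>2k$,
\begin{equation}
\label{high}
\chi(\qkne vk)=[v-k+1].
\end{equation}
We also find the optimal colourings.  If $v>2k$, the colours correspond to the points of a
$(v-k+1)$-space, and each vertex is coloured by a point that it contains.  If $v=2k$, they
correspond in the same way to the points and hyperplanes of a standard cover, as defined in
\sref{minimal}.  For the two binary graphs $2K_{6:3}$ and $2K_{8:4}$ formula \eqref{mid} holds,
but we have not classified the optimal colourings.

\medbreak
We next describe what was known.  Chowdhury, Godsil and Royle \cite{cgr} constructed colourings
which give the upper bounds in \eqref{mid} and \eqref{high}, proved equality for $k=2$, and
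suggested that it always holds.  Blokhuis et al.\ \cite{hm} proved \eqref{high} except when
$q=2$ and $v=2k+1$.  Blokhuis, Brouwer and Sz\H{o}nyi \cite{bbs} proved \eqref{mid} for $k=3$
and for $k<q\log q-q$, and Ihringer \cite{ihr} proved it for $q\ge5$.  Four infinite families
of graphs remained.

The approach of \cite{hm} is to bound the size of a colour class whose members have no common
point, and to compare this with the number of $k$-spaces that miss a small set of points.  We
follow this outline, but over $GF(2)$ the comparison goes the wrong way.  For large $k$,
deleting a colour from an optimal colouring of $2K_{2k:k}$ may require us to recolour only about
$29\%$ of the spaces on a point, while an independent set with no common point or hyperplane can
contain about $71\%$ of them.  So we need to know the structure of independent sets well below
this size.  We obtain it from a compression which preserves independence and never decreases the
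number of subspaces.

As a by-product we show that if $k\ge3$, an independent set in $\qkne{2k}k$ with no common
point or hyperplane has size at most
\[
\gbin{2k-1}{k-1}-q^{k(k-1)}+q^k,
\]
which is best possible.  The case $k=3$ is treated in \cite{bbs}; for general $k$, Ihringer and
Kupavskii \cite{ik} record that no such result was known.

\section{Independent Sets}

In this section we collect the facts about intersecting families that we take from the
literature.  We refer to $1$-spaces and $2$-spaces as points and lines.  Two families of
subspaces are \textsl{cross-intersecting} if no member of one is disjoint from a member of the
other.  When $v=2k$, passing to annihilators in the dual space preserves independence and
exchanges points with hyperplanes.

Frankl and Wilson \cite{fw} proved that a family of $a$-spaces in a $2a$-space, any two of which
share a line, has at most $\gbin{2a-2}{a-2}$ members.  The Hilton--Milner theorem for subspaces
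\cite{hm,wxz} says that if $k\ge3$ and $v>2k$, then an independent set in $\qkne vk$ with no
common point has size at most
\[
\gbin{v-1}{k-1}-q^{k(k-1)}\gbin{v-k-1}{k-1}+q^k.
\]
We use this only for $2K_{7:3}$, where the bound is $211$.  The following eigenvalue bound is a
special case of a result of Glasby, Ihringer and Mattheus \cite[Proposition~1.3]{gim}.

\begin{theorem}
\label{thm:gim}
If a family of $a$-spaces and a family of $b$-spaces in an $(a+b)$-space are cross-intersecting,
where $a,b\ge1$, then one of them has at most $\gbin{a+b}a/(q^{(a+b)/2}+1)$ members.\qed
\end{theorem}

Put $\omega=\prod_{i\ge1}(1-q^{-i})$.  We use the standard estimates
\[
q^{ab}\le\gbin{a+b}a<q^{ab}/\omega,\qquad \omega>1-q^{-1}-q^{-2}\ge1/4,
\]
and $1/\omega<3.47$ when $q=2$.

\begin{lemma}
\label{lem:compl}
If $U$ and $L$ are subspaces of a vector space and $\dim L\le\dim U$, then more than a quarter
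of the complements of $U$ are disjoint from $L$.
\end{lemma}

\proof
We may assume that both have codimension $a$.  The complements of $U$ are the graphs of the
linear maps $X$ from a fixed complement to $U$.  If $L$ is the kernel of the corresponding block
matrix $(M_1\ M_2)$, with $a$ independent rows, then we require that $M_1+M_2X$ be invertible.
Let $d$ be the rank of $M_2$.  After row operations, $a-d$ rows of $M_1+M_2X$ are fixed and
linearly independent, and the other $d$ are uniformly distributed as $X$ varies.  So the
proportion is $\prod_{i=1}^d(1-q^{-i})>\omega$.\qed

\section{Compressions}
\label{sec:comp}

A $k$-space with basis $x_1,\ldots,x_k$ is represented, up to a scalar, by its Pl\"ucker vector
$x_1\wedge\cdots\wedge x_k$ in $\Lambda^kV$.  Two subspaces are disjoint precisely when the
product of their Pl\"ucker vectors is not zero.  If $W$ is a subspace of $\Lambda^kV$, let
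$\cF(W)$ be the set of $k$-spaces whose Pl\"ucker vectors lie in $W$.  If $W\wedge W=0$ then
$\cF(W)$ is independent and, on taking spans, we see that each independent set is contained in
one of this form.

This way of treating intersections goes back to Lov\'asz \cite{lov}.  Scott and Wilmer \cite{sw}
and Woodroofe \cite{wood} bound the dimension of $W$ by degenerating it to a monomial subspace,
and the families we end up with are the Schubert unions of \cite{hjr}.  What we need in addition
is that the degeneration can be carried out in steps that do not decrease $|\cF(W)|$.

Let $H$ be a hyperplane and $e$ a vector not in $H$.  The projection $\pi$ onto $H$ along $e$
extends to an endomorphism of the exterior algebra, with kernel $e\wedge\Lambda V$.  The
\textsl{compression} of $W$ at $(e,H)$ is
\[
W^*=(W\cap\ker\pi)\oplus\pi(W).
\]

\begin{lemma}
\label{lem:comp}
Compression at $(e,H)$ has the following properties.
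\begin{enumerate}[(a)]
\item If $W_1\wedge W_2=0$, then $W_1^*\wedge W_2^*=0$.
\item The families $\cF(W)$ and $\cF(W^*)$ have the same members on $e$.  For each $(k+1)$-space
$B$ on $e$, there are at least as many spaces $K$ with $K+\langle e\rangle=B$ in $\cF(W^*)$ as
in $\cF(W)$.
\item If $\pi(W)\subseteq W$ and $x$ is a vector with $\pi(x)\ne0$, then at least as many
members of $\cF(W)$ contain $\pi(x)$ as contain $x$.
\end{enumerate}
\end{lemma}

\proof
Let $w_i\in W_i$.  Then $\pi(w_1)\wedge\pi(w_2)=\pi(w_1\wedge w_2)=0$.  Any two elements of
$\ker\pi$ have product zero, so if $w_1\in\ker\pi$ then $w_1\wedge\pi(w_2)=w_1\wedge w_2=0$.
By symmetry, (a) follows.

The first claim in (b) holds because $W^*\cap\ker\pi=W\cap\ker\pi$.  Let $L=B\cap H$ have
Pl\"ucker vector $\ell$.  The $k$-spaces in $B$ that are not on $e$ have the form
\[
K_\phi=\{y+\phi(y)e:y\in L\},
\]
where $\phi$ is a linear functional on $L$.  The Pl\"ucker vector of $K_\phi$ is $\ell+z_\phi$,
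where $z_\phi$ lies in $\ker\pi$ and depends linearly on $\phi$.  Let
$\Phi=\{\phi:z_\phi\in W\}$.  The functionals with $K_\phi\in\cF(W)$, if there are any, form a
coset of $\Phi$.  In this case $\ell\in\pi(W)$, and so $K_\phi\in\cF(W^*)$ for all $\phi$ in
$\Phi$.  This proves (b).

For (c), write $x=y+ce$ with $y=\pi(x)$.  A space on $e$ contains both of $x$ and $y$ or
neither.  For the other spaces, fix $B$ with $y\in L$.  Since $\pi(W)\subseteq W$, the coset
above is $\Phi$ itself, and $\phi(y)=0$ has at least as many solutions in $\Phi$ as
$\phi(y)=c$.\qed

Given a basis $e_1,\ldots,e_v$ and a subset $I$ of $\{1,\ldots,v\}$, let $e_I$ be the product of
the vectors $e_i$ with $i\in I$.  If $W$ is spanned by the $e_I$ with $I$ in a family $\cS$, we
call $W$ \textsl{monomial} and write $\cF(\cS)$ for $\cF(W)$.  The family $\cS$ is
\textsl{shifted} if it is closed under replacing an element of a set by a smaller element not in
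that set.  We can pass from any $W$ to a shifted monomial subspace in two stages.

\medbreak
\noindent\textsl{First stage.}
Suppose that $V=\langle e_1\rangle\oplus\cdots\oplus\langle e_j\rangle\oplus M$ and that $W$ is
invariant under $\pi_1,\ldots,\pi_j$, where $\pi_i$ kills $e_i$ and fixes the other summands.
Initially $j=0$.  If $\dim M\ge2$, take any decomposition $M=\langle e_{j+1}\rangle\oplus M'$
and compress using $\pi_{j+1}$.  The projections commute, so the result is invariant under
$\pi_1,\ldots,\pi_{j+1}$.  When $j=v-1$, the common eigenspaces of the projections on
$\Lambda^kV$ are the spaces $\langle e_I\rangle$, and so $W$ is monomial.

\medbreak
\noindent\textsl{Second stage.}
Suppose $W$ is monomial and $i\ne j$.  Compress at $e=e_i+e_j$ and
$H=\langle e_h:h\ne j\rangle$, and then replace $e_j$ by $e$ in the basis.  Both $W$ and $\pi$
respect the decomposition into the blocks $e_J\wedge\Lambda^t\langle e_i,e_j\rangle$, where
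$i,j\notin J$.  A block is affected only if $t=1$ and $W$ contains exactly one of
$e_J\wedge e_i$ and $e_J\wedge e_j$, and then $W^*$ meets it in $\langle e_J\wedge e_i\rangle$.
So the effect on $\cS$ is the usual \textsl{shift} from $j$ to $i$.  A shift with $i<j$ that
changes $\cS$ lowers the sum of the elements of its members, and therefore finitely many shifts
make $\cS$ shifted.

\medbreak
Let $V_i=\langle e_1,\ldots,e_i\rangle$.  The \textsl{pivots} of a subspace $K$ are the indices
$i$ with $K\cap V_i\ne K\cap V_{i-1}$.  To $I=\{i_1<\cdots<i_k\}$ we associate the partition
$\mu$ with parts $i_t-t$.  From the echelon form we see that there are $q^{|\mu|}$ spaces with
pivot set $I$, and that if $\cS$ is shifted then $\cF(\cS)$ consists of the spaces whose pivot
set is in $\cS$.  The partitions of a shifted family form an \textsl{ideal}, that is, they are
closed under taking subdiagrams.  For an ideal $\cI$ put
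\[
f(\cI)=\sum_{\mu\in\cI}q^{-|\mu|},\qquad g(\cI)=\sum_{\mu\in\cI}q^{|\mu|}.
\]
If $x$ is a point or a hyperplane, $\out(\cF,x)$ denotes the number of members of $\cF$ not
incident with $x$.  From now on
\[
S=\gbin{2k-1}{k-1},\qquad Q=q^{k(k-1)}.
\]

\begin{lemma}
\label{lem:ideal}
Let $\cF$ be independent in $\qkne{2k}k$ and let $x$ be a point or a hyperplane.  There is an
ideal $\cI$ of partitions with at most $k$ rows and $k-1$ columns such that
$\out(\cF,x)\le q^kg(\cI)$, and at most $S-Qf(\cI)$ members of $\cF$ are incident with $x$.
\end{lemma}

\proof
By duality we may assume $x$ is a point.  The images in $V/x$ of the members of $\cF$ form a
family $\cA$ of $(k-1)$-spaces and a family $\cB$ of $k$-spaces.  These are cross-intersecting,
and $\out(\cF,x)\le q^k|\cB|$.  Apply the two stages to the spans of $\cA$ and $\cB$
simultaneously.  By \lref{comp} we obtain cross-intersecting shifted families of sets $\cS_1$
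and $\cS_2$ with $|\cA|\le|\cF(\cS_1)|$ and $|\cB|\le|\cF(\cS_2)|$.  Let $\cI$ be the ideal of
$\cS_2$.  If $I\in\cS_2$ has partition $\mu$, then its complement is not in $\cS_1$, and this
complement is the pivot set of $Qq^{-|\mu|}$ spaces.\qed

\section{Large Independent Sets}
\label{sec:large}

In this section $v=2k$ and $k\ge3$.  We show that nearly all members of a large independent set
are incident with one point or one hyperplane.  Put $R=\gbin{2k-3}{k-2}$ and
\[
D=q^{2k-1}\gbin{2k-4}{k-3}+\frac{q^k}{q^{k-1}+1}\gbin{2k-2}k
 =q^kR\left(1+\frac{[k-1]}{[k]}-\frac{[k-1]}{[2k-3]}\right).
\]
Since $S>q^k\gbin{2k-2}k>q^{2k-2}R$, we have
\begin{equation}
\label{dbound}
D<(q+1)q^{1-k}S.
\end{equation}
Define $\theta$ and $\tau$ by the following table.
\[
\begin{array}{l|l|l}
 & \theta & \tau\\ \hline
k=3 & S-Q+q^3 & 0\\
q\ge3,\ k\ge4 & S-(1+q^{-1}+q^{-2})Q+D & q^k(q+1)\\
q=2,\ k=4 & 4755 & 48\\
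q=2,\ k=5 & 0.85\,Q & 2144\\
q=2,\ k\ge6 & 0.83\,Q & 5\cdot8^k
\end{array}
\]
A \textsl{centre} of $\cF$ is a point or hyperplane $x$ with $\out(\cF,x)\le\tau$.

We will need the inequalities
\begin{equation}
\label{room}
q^kR+\tau\le D,\qquad (q^k+q^{k-1})\tau+\gbin{2k-2}k\le\theta.
\end{equation}
Both are immediate for $k=3$, where $D=q^3R=q^5+q^4+q^3$.  For $k\ge4$ the first follows from
\[
D-q^kR\ge\frac{q^kR}{2(q+1)}\ge\frac{Q}{2q^k}\ge\tau.
\]
The second holds for $q\ge3$ because $\theta\ge D\ge q^kR$, while $\gbin{2k-2}k\le q^{k-1}R$ and
$(q-1)R\ge(q-1)q^{k+2}\ge q^k(q+1)^2$.  For $q=2$ its left side is $1803$ if $k=4$, and less
than $0.16\,Q+S/32$ if $k\ge5$.

\begin{lemma}
\label{lem:gap}
Let $\cF$ be independent with $|\cF|>\theta$, and let $x$ be a point or hyperplane with
$\out(\cF,x)\le D$.  Then $x$ is a centre of $\cF$.
\end{lemma}

\proof
Suppose not, and take $\cI$ from \lref{ideal}.  Write $f=f(\cI)$ and $g=g(\cI)$, so that
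$g>\tau/q^k$, and let $n_i$ be the number of partitions of size $i$ in $\cI$.  Then
\begin{align}
|\cF|&\le S-Qf+D,\label{first}\\
|\cF|&\le S-Qf+q^kg=S+\sum_in_iw_i,\qquad w_i=q^{k+i}-Qq^{-i}.\label{second}
\end{align}
We show that $|\cF|\le\theta$ in each case.

Suppose $k=3$ or $q\ge3$.  If $n_2>0$ then $f\ge1+q^{-1}+q^{-2}$ and \eqref{first} suffices.
Otherwise $0<g\le q+1$, which forces $k=3$.  Then $w_1<0$ and \eqref{second} gives
$|\cF|\le S+w_0=\theta$.

Now let $q=2$.  Listing subdiagrams gives the following lower bounds on $f$ when $\cI$ contains
the partition shown or its conjugate:
\[
(4,2):\ \frac{161}{64},\qquad (3,1,1):\ \frac{162}{64},\qquad (4,2,1):\ \frac{359}{128}.
\]
A partition that contains neither $(4,2,1)$ nor its conjugate has at most two columns, or has at
most two rows, or is a hook, or fits in a $3\times3$ square.  Hence either $f\ge359/128$ or
\begin{equation}
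\label{gsmall}
g\le\gbin{k+2}2+\gbin{k+1}2+2[k][k-1]+1395.
\end{equation}

Suppose $k\ge6$.  The right side of \eqref{gsmall} is less than
$(\frac83+\frac23+1+\frac23)4^k=\tau/2^k$.  So $f\ge359/128$, and \eqref{dbound} and
\eqref{first} give
\[
|\cF|\le(1+6\cdot2^{-k})S-\frac{359}{128}Q<0.83\,Q.
\]
Here we use $S=3548836819<3.31\,Q$ for $k=6$, and $S<3.47\,Q$ for $k\ge7$.

Suppose $k=5$.  Then $S=3309747$, $Q=2^{20}$, $D=516192$, $\theta>891000$ and $g>67$.  If
$f\ge359/128$ then \eqref{first} gives $|\cF|\le885011$.  So by \eqref{gsmall} we may assume
$g\le5643$.  If $n_8>0$ then $\cI$ contains $(3,1,1)$, $(4,2)$ or $(2,2,1,1)$.  Then
$f\ge161/64$, and \eqref{second} gives $|\cF|\le852499$.  If $n_8=0$, no term of the sum in
\eqref{second} is positive.  An ideal with $n_3\le1$ or $n_4=0$ has $g\le67$, so $n_3\ge2$ and
$n_4\ge1$.  It follows that $n_2=2$ and
\[
|\cF|\le S+w_0+w_1+2w_2+2w_3+w_4=886291.
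\]

Finally suppose $k=4$.  Then $S=11811$, $Q=4096$, $D<3078$, $g>3$ and
\[
(w_0,\ldots,w_6)=(-4080,-2016,-960,-384,0,384,960).
\]
If $f\ge161/64$ then \eqref{first} gives $|\cF|<4585$, so assume $f<161/64$.  If $n_5=0$ then
$|\cF|\le S+w_0+w_1+w_2=4755$.  If $n_5>0$ then $n_2=2$ and $n_3,n_4\ge2$, and our bound on $f$
forces $n_3=2$.  After conjugating $\cI$ if necessary, its members have at most two rows and
four columns, and do not contain $(4,2)$.  Those of size at least five are therefore among
$(4,1)$, $(3,2)$ and $(3,3)$, whence
$|\cF|\le S+w_0+w_1+2w_2+2w_3+2w_5+w_6=4755$.\qed

\begin{lemma}
\label{lem:shifted}
If $\cS$ is shifted and $\cF=\cF(\cS)$ is independent, then $\out(\cF,V_1)\le D$ or
$\out(\cF,V_{2k-1})\le D$.
\end{lemma}

\proof
Consider the three families of subsets $J$ of $\{2,\ldots,2k-1\}$ defined by
\[
J\cup\{1,2k\}\in\cS,\qquad J\in\cS,\qquad J\cup\{2k\}\in\cS.
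\]
They are shifted.  Let $\cX$, $\cY$ and $\cT$ be the corresponding families of subspaces of
$\langle e_2,\ldots,e_{2k-1}\rangle$, with dimensions $k-2$, $k$ and $k-1$.  Counting by pivot
sets,
\[
\out(\cF,V_1)=q^k|\cY|+q^{2k-1}|\cT|,\qquad \out(\cF,V_{2k-1})=q^k|\cX|+q^{2k-1}|\cT|.
\]
Any two sets in $\cS$ meet, so the monomials defining $\cX$ annihilate those defining $\cY$.
Thus $\cX$ and $\cY$ are cross-intersecting and, by \tref{gim}, one of them has size at most
$\gbin{2k-2}k/(q^{k-1}+1)$.

Inclusion of subspaces implies inclusion of pivot sets.  As $\cS$ is shifted, it follows that
each hyperplane of a member of $\cT$ is in $\cX$, and each $k$-space on a member of $\cT$ is in
$\cY$.  If $L,L'\in\cT$ do not share a line, then some hyperplane of $L$ is disjoint from $L'$,
and hence from some $k$-space on $L'$.  This is impossible, and so the Frankl--Wilson theorem
gives $|\cT|\le\gbin{2k-4}{k-3}$.\qed

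\begin{lemma}
\label{lem:back}
Suppose $W\wedge W=0$ and $|\cF(W)|>\theta$, and let $W^*$ be the compression of $W$ at $(e,H)$.
If $\cF(W^*)$ has a centre which is a point, or is a hyperplane on $e$, then $\cF(W)$ has a
centre.
\end{lemma}

\proof
A hyperplane on $e$ contains $K$ if and only if it contains $K+\langle e\rangle$, so the second
case follows from \lref{comp}(b).

If the centre is a point, let $\ell$ be a line containing both it and $e$.  A space $K$ not on
$e$ meets $\ell$ if and only if $\ell\subseteq K+\langle e\rangle$.  So \lref{comp}(b) shows
that at most $\tau$ members of $\cF(W)$ are disjoint from $\ell$.  For each point $x$ of $\ell$,
let $\cF_x$ be the set of members that meet $\ell$ in exactly $x$.  Their images in $V/\ell$ are
$(k-1)$-spaces, each arising from at most $q^{k-1}$ members of $\cF_x$, and the images of
$\cF_x$ and $\cF_y$ are cross-intersecting if $x\ne y$.  By \tref{gim}, we have
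$|\cF_y|\le q^{k-1}R$ for every point $y$ of $\ell$, with at most one exception.  Hence some
point $x$ of $\ell$ has $\out(\cF(W),x)\le q^kR+\tau$.  By \eqref{room} and \lref{gap}, it is a
centre.\qed

\begin{theorem}
\label{thm:centre}
If $k\ge3$, each independent set in $\qkne{2k}k$ with more than $\theta$ members has a centre.
\end{theorem}

\proof
We may assume the set is $\cF(W)$, where $W\wedge W=0$.  Apply the two stages of \sref{comp}.
Each family that arises is independent and has more than $\theta$ members.

We claim that in the first stage we can always choose $e_{j+1}$ in more than $\tau$ members of
the current family.  Let $E$ be a $(2k-2)$-space containing $e_1,\ldots,e_j$.  There are
$q^{k-1}(q^k+q^{k-1})$ points outside $E$, and each $k$-space not in $E$ contains at least
$q^{k-1}$ of them.  By \eqref{room}, one of these points is in more than $\tau$ members.  Its
image under $\pi_1\cdots\pi_j$ is a point of $M$, which by \lref{comp}(c) has the same property.

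By Lemmas~\ref{lem:shifted} and~\ref{lem:gap}, the last family has a centre.  We now work
backwards.  For a step in the second stage, \lref{back} applies if the centre is a point.  If it
is a hyperplane we dualise.  This replaces each set in $\cS$ by its complement, and the shift
from $j$ to $i$ by the shift from $i$ to $j$, and so \lref{back} applies again.  After a step in
the first stage, more than $\tau$ members contain $e_{j+1}$.  A hyperplane which is a centre
must therefore contain $e_{j+1}$, and \lref{back} applies here too.\qed

\begin{corollary}
Let $\cF$ be independent in $\qkne{2k}k$, where $k\ge3$.  If no point or hyperplane is incident
with all members of $\cF$, then $|\cF|\le S-Q+q^k$.
\end{corollary}

\proof
We have $\theta\le S-Q+q^k$; in the second row of the table this follows from \eqref{dbound} and
$S<2Q$.  So we may assume that $\cF$ has a centre, to which we apply \lref{ideal}.  The ideal is
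not empty.  If it contains only the empty partition we get the stated bound, and otherwise
$|\cF|\le S-Q-Q/q+\tau<S-Q$.\qed

For equality, choose a point $x$ in a $(k+1)$-space $B$, and take the $k$-spaces in $B$ together
with those that meet $B$ in at least a line on $x$.

\section{Covering Subspaces}

Let $C$ be a set of points and hyperplanes.  A $k$-space is \textsl{uncovered} if it is incident
with no element of $C$, and is \textsl{private} to $x$ if $x$ is the only element of $C$
incident with it.  We write $u$ for the number of uncovered $k$-spaces and $p(x)$ for the number
private to $x$.  If $u=0$ then $C$ is a \textsl{cover}.  For sets of points we have the
following case of a theorem of Metsch \cite[Theorem~1.2]{metsch}.

\begin{theorem}
\label{thm:metsch}
If $v=k+n$ and $C$ consists of $r$ points, then $u\ge([n+1]-r)q^{(k-1)n}$.\qed
\end{theorem}

We need similar bounds when $C$ also contains hyperplanes.  Call two $k$-spaces \textsl{close}
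if they meet in a $(k-1)$-space.  The next proof is a quantitative form of the count used in
\cite{add} to bound the size of a cover; see also \cite[Proposition~5.1]{bbs}.

\begin{lemma}
\label{lem:count}
If $v=2k$ and $|C|=q^k+q^{k-1}-b$ with $b\ge0$, then
\[
u\ge\frac{bq^{k-1}(q^k-q^{k-1}+2+b)}{|C|\,[k]+2bq^{k-1}}\,S
 \ge\frac{q^{k-1}}{[k]}\cdot\frac{q^k-q^{k-1}+2}{q^k+q^{k-1}}\,bS.
\]
\end{lemma}

\proof
Let $C$ have $r$ points and $s$ hyperplanes, and let $K$ be private to the point $x$.  There are
$q^{k-1}$ hyperplanes $A$ of $K$ that miss $x$.  Suppose $A$ lies in $h(A)$ hyperplanes of $C$
and in $m(A)$ uncovered $k$-spaces.  The $k$-spaces on $A$ are the $[k+1]$ points of $V/A$.
Each point of $C$ covers one of them.  The first hyperplane on $A$ covers $[k-1]+q^{k-1}$, and
each later one covers at most $q^{k-1}$ new ones.  Therefore
\begin{equation}
\label{local}
m(A)\ge q^k+q^{k-1}-r-h(A)q^{k-1}.
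\end{equation}
No hyperplane of $C$ contains $K$, so $\sum_Ah(A)\le s$.  Summing \eqref{local}, we find that
$K$ is close to at least $bq^{k-1}$ uncovered spaces.  Dually, the same holds if $K$ is private
to a hyperplane.

There are $(q^k+1)S$ spaces of dimension $k$, and each element of $C$ is incident with $S$ of
them.  So at least $2((q^k+1)S-u)-|C|S$ spaces are private, and the number of close pairs formed
by a private space and an uncovered space is at least
\begin{equation}
\label{pairs}
bq^{k-1}\bigl((q^k-q^{k-1}+2+b)S-2u\bigr).
\end{equation}
An uncovered space is close to exactly $[k]$ spaces incident with a given element of $C$, so
there are at most $|C|[k]u$ such pairs.  This gives the first inequality.  The second follows
because the denominator is at most $[k](q^k+q^{k-1}+b)$.\qed

This is too weak for our purposes when $q=2$, and there we prove a sharp bound.

\begin{lemma}
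\label{lem:binary}
Suppose $q=2$ and $v=k+n$, where $k,n\ge1$, and that $C$ has $r$ points and $s$ hyperplanes.
Put $\rho=r/2^n$ and $\sigma=s/2^k$.  Then
\begin{align}
2^{-kn}u&\ge2-2^{-n}-\rho-(2-2^{1-n})\sigma,\label{binone}\\
2^{-kn}u&\ge\tfrac32-\rho-\sigma.\label{bintwo}
\end{align}
\end{lemma}

\proof
Both bounds have the form $\alpha-\beta\sigma$, where $\alpha$ and $\beta$ depend only on $n$
and $r$, and both decrease as $r$ or $s$ increases.  We may assume $\alpha\ge0$.  We prove each
in turn by induction on $k$.  They hold for $k=1$, since $s$ hyperplanes contain at most $s[n]$
points, and also at most $[n-1]+s2^{n-1}$ points.  They hold for $s=0$ by \tref{metsch}.

So let $k\ge2$ and let $Y$ be a hyperplane in $C$.  Suppose $2^n\rho_0$ points of $C$ lie on $Y$
and $2^n\rho_1$ lie off it.  Each uncovered space contains $2^{k-1}$ of the $2^{v-1}$ points off
$Y$, and each of the other $s-1$ hyperplanes contains $2^{v-2}$ of them.  Applying the induction
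hypothesis in $V/x$, for each point $x$ off $Y$ and not in $C$, we get
\[
2^{k-1}u\ge2^{(k-1)n}\left((2^{v-1}-2^n\rho_1)\alpha-\frac{(s-1)2^{v-2}}{2^{k-1}}\beta\right),
\]
that is,
\[
2^{-kn}u\ge\alpha-\beta\sigma+2^{-k}(\beta-2\rho_1\alpha).
\]
Thus the induction step succeeds whenever $2\rho_1\alpha\le\beta$.  For \eqref{binone} this
condition follows from $r(2^{n+1}-1-r)\le2^n(2^n-1)$, which is true for all integers $r$.  So
\eqref{binone} is proved.

If $\sigma\le1/2$ then \eqref{bintwo} follows from \eqref{binone}, and if $\rho\le1/2$ it
follows from the dual of \eqref{binone}.  We may therefore assume that $\sigma>1/2$ and
$1/2<\rho<1$.  Now $\alpha<1=\beta$, so the induction step succeeds unless $\rho_1>1/2$.  In
that case we apply the dual of \eqref{binone} inside $Y$.  It shows that at least
\[
2^{(k-1)n}\bigl(2-2^{1-k}-(s-1)2^{1-k}-2\rho_0\bigr)=2^{(k-1)n}\cdot2(1-\sigma-\rho_0)
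\]
of the $(k-1)$-spaces in $Y$ are incident with no element of $C$ other than $Y$.  Each of these
lies in $2^n$ $k$-spaces not in $Y$, of which at least $2^n(1-\rho_1)$ are uncovered.  Put
$a=1-\rho_1$ and $c=1-\sigma-\rho_0$.  Then $0<a<1/2$ and $c<1/2$, whence
$2^{-kn}u\ge2ac\ge a+c-\frac12=\frac32-\rho-\sigma$.\qed

We now compare these bounds with the constants of \sref{large}.  Put $\epsilon=[k+1]\tau$.

\begin{lemma}
\label{lem:gamma}
Suppose $v=2k\ge6$ and $(q,k)$ is not $(2,3)$ or $(2,4)$.  There is a number $\gamma\le Q$ with
\[
\theta+\epsilon<\gamma,\qquad (q+3)\epsilon\le\gamma,
\]
such that $u\ge b\gamma$ whenever $|C|=q^k+q^{k-1}-b$ and $b\ge0$.
\end{lemma}

\proof
If $q=2$, then \eqref{bintwo} gives $u\ge bQ$.  We take $\gamma=Q$, noting that
$\epsilon<0.13\,Q$ for $k=5$ and $\epsilon<0.16\,Q$ for $k\ge6$.

If $q\ge3$, then \lref{count} gives $u\ge bS(q-1)^2/(q^2+q)\ge bS/3$.  We take $\gamma=S/3$
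unless $q=3$ and $k\le4$.  For $k=3$ and $q\ge4$ we have $\epsilon=0$ and
$\theta<(\frac5{16}+\frac1{64})S<S/3$.  For $k\ge4$ and $(q,k)\ne(3,4)$ we have
$\epsilon<2q^{2k+1}\le S/(2q^2)$, so $(q+3)\epsilon\le S/3$.  From $Q>(1-q^{-1}-q^{-2})S$ and
\eqref{dbound},
\[
\frac{\theta+\epsilon}S<(q^{-1}+q^{-2})^2+(q+1)q^{1-k}+\frac1{2q^2}
 \le\frac{16}{81}+\frac5{64}+\frac1{18}<\frac13.
\]

For $(q,k)=(3,4)$ we have $S=925771$, $\theta<277468$ and $\epsilon=39204$.  Here \lref{count}
gives $u\ge0.35\,bS$, and we take $\gamma=324000$.

For $(q,k)=(3,3)$ we have $S=1210$, $\theta=508$ and $\epsilon=0$, and we take $\gamma=509$.  If
$b\ge3$, the first bound in \lref{count} gives $u\ge518b$.  Suppose $b\le2$ and $K$ is
uncovered.  Label each point $x$ of $C$ by $K+x$ and each hyperplane $Y$ of $C$ by $K\cap Y$.
There are $26$ possible labels and $|C|>26$, so at most $25$ elements have a label to
themselves.  Any other element has at most $13-4=9$ private spaces close to $K$.  Hence $K$ is
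close to at most $25\cdot13+9(11-b)=424-9b$ private spaces, and comparison with \eqref{pairs}
gives $u\ge10890\,b(20+b)/(424+9b)\ge528b$.\qed

\section{Minimal Covers}
\label{sec:minimal}

Let $v=2k$.  Choose a $(k-1)$-space $Z$ in a $(k+1)$-space $U$, and divide the $q+1$ spaces
strictly between them into two non-empty classes.  For each space $T$ in the first class take
the $q^{k-1}$ points of $T$ not in $Z$, and for each $T$ in the second take the $q^{k-1}$
hyperplanes that meet $U$ in $T$.  The result is a cover which, following \cite{cgr}, we call
\textsl{standard}.  Every cover of size $q^k+q^{k-1}$ is standard \cite{bbs,add}.  We need the
same conclusion for sets that are only known to be nearly covers.

\begin{lemma}
\label{lem:standard}
Suppose $v=2k$ and $|C|=q^k+q^{k-1}$.  If $p(x)>0$ and $p(x)\ge(q+2)u$ for each $x$ in $C$, then
$C$ is a standard cover.
\end{lemma}

\proof
By duality we may assume $C$ contains a point; let $x$ be any such point.  On average, a space
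private to $x$ is close to at most $[k]u/p(x)\le[k]/(q+2)<q^{k-2}$ uncovered spaces.  So, in the
notation of the proof of \lref{count}, we can choose $K$ private to $x$ such that
\begin{equation}
\label{few}
\sum_Am(A)<q^{k-2}.
\end{equation}
Now \eqref{local} reads $m(A)\ge s-h(A)q^{k-1}$.  Write $s=hq^{k-1}+c$ with $0\le c<q^{k-1}$.
By \eqref{few} we have $h(A)\ge h$ for all $A$.  So at most $c$ of the spaces $A$ have $h(A)>h$,
and $\sum_Am(A)\ge c(q^{k-1}-c)$.  It follows that $c=0$ and $h(A)=h$ for all $A$.  Also $h>0$,
as otherwise $m(A)\ge[k-1]$.  Each hyperplane of $C$ now meets $K$ in one of the spaces $A$, and
so misses $x$.  Since $x$ was arbitrary, no point of $C$ is on a hyperplane of $C$.

Suppose the line joining two other points of $C$ meets $K$ in a point $w\ne x$.  For each of the
$q^{k-2}$ spaces $A$ on $w$, these two points cover the same $k$-space on $A$, and so
$m(A)\ge1$.  This contradicts \eqref{few}.  Hence the points of $C$ in any $(k+1)$-space on $K$
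lie on a line through $x$.

Choose $A$ with $m(A)=0$.  Equality holds in \eqref{local}, so the $h$ hyperplanes of $C$ on $A$
contain a common $(k-1)$-space of $V/A$, and the points of $C$ map bijectively to the points of
$V/A$ on none of these hyperplanes.  Joining $K/A$ to the points of this $(k-1)$-space, we find
$[k-1]$ spaces of dimension $k+1$ on $K$ with exactly $q$ points of $C$ each.  Thus $[k-1]$
lines on $x$ have exactly $q$ points of $C$.  The remaining point of such a line must lie on
every hyperplane of $C$.

Let $U_0$ be the span of the points of $C$, and $Z_0$ the intersection of its hyperplanes.  We
have shown that $U_0\cap Z_0$ contains a $(k-1)$-space $Z$.  Dually, $U_0+Z_0$ lies in a
$(k+1)$-space $U$.  Each point of $C$ lies in exactly one of the $q+1$ spaces $T$ strictly
between $Z$ and $U$, and each hyperplane of $C$ meets $U$ in one of them.  No space $T$ arises
from both a point and a hyperplane, so each accounts for at most $q^{k-1}$ elements of $C$.
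Since $|C|=(q+1)q^{k-1}$, we conclude that $C$ is standard.\qed

\section{Chromatic Number}

We say that a colouring \textsl{comes from} a cover $C$ if its colours can be identified with
the elements of $C$ so that each vertex is incident with its colour.  Every cover gives rise to
such colourings, and so only lower bounds are at issue.

\begin{theorem}
\label{thm:mid}
For all $q$ and all $k\ge2$ we have $\chi(\qkne{2k}k)=q^k+q^{k-1}$.  Except possibly when $q=2$
and $k\in\{3,4\}$, each optimal colouring comes from a standard cover.
\end{theorem}

\proof
The case $k=2$ is in \cite{cgr}, and the chromatic number of $2K_{6:3}$ is found in \cite{bbs}.
In the other cases, take a colouring with at most $q^k+q^{k-1}$ colours.  Using \tref{centre},
choose a centre for each colour class with more than $\theta$ members.  Let $C$ be the set of
chosen centres and put $b=q^k+q^{k-1}-|C|$.

Suppose first that $(q,k)\ne(2,4)$, so that \lref{gamma} applies.  At most $b$ classes have no
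chosen centre, and hence
\[
b\gamma\le u\le b\theta+\epsilon.
\]
This forces $b=0$.  So there are exactly $q^k+q^{k-1}$ classes, and they have distinct centres.
Call a vertex a \textsl{stray} if it is not incident with the centre of its class.  There are at
most $\epsilon$ strays, and every uncovered space is one.  Deleting an element $x$ from $C$
shows that $p(x)+u\ge\gamma$.  Hence $p(x)>0$ and $p(x)\ge(q+2)u$, and $C$ is standard by
\lref{standard}.

It remains to show that there are no strays.  By duality it is enough to consider a stray $L$ in
the class of a point $x$.  The $Q$ spaces that meet $U$ in exactly $x$ are private to $x$.  By
\lref{compl}, applied in $V/x$, more than $Q/4$ of them are disjoint from $L$.  These lie in
other classes and so are strays.  But $\epsilon\le Q/5$, a contradiction.

Now let $(q,k)=(2,4)$, and suppose there are at most $23$ colours.  Then $b\ge1$ and at most
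$b-1$ classes have no chosen centre, so
\[
u\le23\cdot48+(b-1)(4755-48)=4707b-3603.
\]
If $b\le5$, this contradicts the bound $u\ge4096b$ from \eqref{bintwo}.  For larger $b$ we use
\lref{count}, which gives
\[
u\ge\frac{94488\,b(10+b)}{360+b}.
\]
For $b=6,7,8$ this exceeds $24783$, $30637$ and $36973$, whereas the upper bounds are $24639$,
$29346$ and $34053$.  For $b\ge9$ it exceeds $4865b$.  Therefore $\chi(2K_{8:4})=24$.\qed

\section{Higher Dimensions}

Finally we suppose that $v=k+n$ with $n>k\ge2$, and put $P=q^{(k-1)n}$.  We transfer
\tref{centre} to this case by lifting independent sets to $\qkne{2n}n$, in the spirit of the
homomorphism from $\qkne{v+1}{k+1}$ to $\qkne vk$ in \cite{cgr}.

\begin{lemma}
\label{lem:lift}
There are non-negative numbers $\theta'$ and $\epsilon'$ with $\theta'+\epsilon'<P$ and
$(q+3)\epsilon'\le P$ such that, for each independent set $\cF$ in $\qkne vk$ with
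$|\cF|>\theta'$, some point $x$ has $\out(\cF,x)\le\epsilon'/[n+1]$.
\end{lemma}

\proof
If $q=2$ and $n\le4$ we take $\epsilon'=0$.  For $k=2$, pairwise intersecting lines with no
common point are coplanar, so $\theta'=7$ will do.  For $k=3$ we have $v=7$ and $P=256$, and
$\theta'=211$ will do.

Otherwise let $\theta$, $\tau$ and $\epsilon$ be the constants for $\qkne{2n}n$, and embed $V$
in a space of dimension $2n$.  A \textsl{lift} of a $k$-space $K$ of $V$ is an $n$-space that
meets $V$ in exactly $K$.  Each $K$ has $t=q^{n(n-k)}$ lifts.  Put $\theta'=\theta/t$ and
$\epsilon'=\epsilon/t$.  As $tP=q^{n(n-1)}$, the two inequalities follow from \lref{gamma}.

If $|\cF|>\theta'$, the lifts of the members of $\cF$ form an independent set of size greater
than $\theta$, which has a centre $x$.  A hyperplane, or a point outside $V$, is incident with
at most half of the lifts of any $K$.  Since $\tau<\theta/2$ by \eqref{room}, it follows that
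$x$ is a point of $V$.  Then $t\out(\cF,x)\le\tau$.\qed

\begin{theorem}
If $v>2k$, then $\chi(\qkne vk)=[v-k+1]$ for all $q$, and each optimal colouring comes from the
set of points of a $(v-k+1)$-space.
\end{theorem}

\proof
The points of an $(n+1)$-space form a cover.  Conversely, take a colouring with at most $[n+1]$
colours.  For each class with more than $\theta'$ members choose a point as in \lref{lift}.  Let
$C$ be the set of these points and put $b=[n+1]-|C|$.  By \tref{metsch},
\[
bP\le u\le b\theta'+\epsilon',
\]
and so $b=0$.  Thus there are exactly $[n+1]$ classes, each with its own point, and there are at
most $\epsilon'$ strays.

Let $x\in C$.  By \tref{metsch} again, $p(x)\ge P-u$, which is positive and at least $(q+2)u$.
As in \lref{standard}, some space $K$ private to $x$ is close to fewer than $q^{k-2}$ uncovered
spaces.  Suppose the line joining two other points of $C$ meets $K$ in a point $w\ne x$.  There
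are $q^{k-2}$ hyperplanes $A$ of $K$ that contain $w$ but not $x$.  For each of them, two of the
$[n+1]$ points of $C$ cover the same one of the $[n+1]$ $k$-spaces on $A$, and so one of these
spaces is uncovered.  This contradicts the choice of $K$.

Hence, in each of the $[n]$ spaces of dimension $k+1$ on $K$, the points of $C$ lie on a line
through $x$.  Since $|C|=1+q[n]$, all these lines are contained in $C$.  As $x$ was arbitrary,
$C$ is the set of points of an $(n+1)$-space $U$.

There are $P$ spaces that meet $U$ in exactly $x$.  If the class of $x$ contained a stray then,
by \lref{compl}, more than $P/4$ of these spaces would be disjoint from it, and so would be
strays too.  Since $\epsilon'\le P/5$, there are no strays.\qed

\end{document}
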